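\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\bs}[1]{\boldsymbol{#1}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf Extremal attractors of Liouville copulas:\\
a short proof by negative dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Belzile and Ne\v{s}lehov\'a \cite{BN} found the max-stable limits of a Liouville
random vector and of its reciprocal, and with them the extremal attractors of
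Liouville copulas and of their survival copulas. This note gives a short proof of
both of their limit theorems under the original hypotheses, including the boundary
case in which the radial tail index equals a Dirichlet parameter. The case analysis
on which the original proof rests is replaced by one inequality, a consequence of
the negative quadrant dependence of the Dirichlet distribution. All five parts of
the two theorems then follow from a single argument. The marginal limits are proved
as well, so that only textbook facts about Gamma variables and univariate extremes
are assumed.
\end{abstract}

\section{Introduction}

The copula of a random vector with continuous margins carries all the information
about the dependence between its components. When a copula serves as a model for
risks, one needs to know how often it makes several components large at once. To
first order, the answer is given by its extremal attractor, the limiting copula of
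component-wise maxima.

This note concerns the Liouville copulas of McNeil and Ne\v{s}lehov\'a \cite{MN}.
Let $d\ge2$, let $\bs D=(D_1,\dots,D_d)$ be a Dirichlet vector with positive
parameters $\bs\alpha=(\alpha_1,\dots,\alpha_d)$, and let $R>0$ be independent of
$\bs D$. The product $\bs X=R\bs D$ is called a Liouville vector, and the copula of
$1/\bs X$ is called a Liouville copula. The choice $\alpha_1=\dots=\alpha_d=1$ gives
the Archimedean copulas, whose extremes are treated in \cite{CS,LN}; for equal
parameters, see also \cite{Hua}.

For arbitrary $\bs\alpha$, the attractors of $\bs X$ and $1/\bs X$ were obtained by
Belzile and Ne\v{s}lehov\'a \cite[Theorems 1 and 2]{BN}. The second theorem, which
gives the attractor of the Liouville copula itself, is the harder one, because the
components of $1/\bs X$ may need normalizations of different orders. Its proof
depends on an asymptotic independence lemma \cite[Lemma 3]{BN}. That lemma is reduced
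to dimension two and then split into four cases, each requiring its own control of
the normalizing sequences. An inclusion--exclusion computation gives the joint
limit. The two proofs also import results from \cite{EG,HP} for the margins and from
\cite{Has} for the Gumbel case.

Here we replace that lemma by the observation that, for $i\neq j$ and all
$s,t,\varepsilon>0$,
\begin{equation}\label{eq:intro}
\Pr(X_i<s,\,X_j<t)\le \Pr(R<s/\varepsilon)+\Pr(D_i<\varepsilon)\Pr(X_j<t).
\end{equation}
Indeed, $X_i$ can only be small if $R$ or $D_i$ is small, and a small $D_i$ makes a
small $X_j$ less likely. The thresholds $s$ and $t$ appear in separate terms on the
right of \eqref{eq:intro}, so they never have to be compared. An analogous bound
holds in the upper tail, which lets us treat $\bs X$ and $1/\bs X$ together.
Negative dependence of the Dirichlet law is classical \cite{JP}; what we add is its
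use in this problem.

Several later papers deal with related scale mixtures. Engelke, Opitz and Wadsworth
\cite{EOW} compute tail dependence coefficients of pairs $R(W_1,W_2)$. They allow $R$
and $W_i$ to have the same tail index, but assume in that setting that $W_1$ and
$W_2$ have the same law. Dyszewski and Mikosch \cite{DM} study products of regularly
varying vectors, equal indices included. They use one scalar normalization, under
which the lighter-tailed components of $1/\bs X$ degenerate. The multivariate form of
Breiman's lemma, as in \cite{HD}, covers the cases in which the radial variable
dominates every component, and Li \cite{Li} studies Liouville vectors under regular
variation assumptions on their density.

Section~\ref{sec:2} deals with the margins, Section~\ref{sec:3} states the two limit
theorems, and Section~\ref{sec:4} comments on the scope of the argument. Complete
proofs are given in the Appendices.

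Throughout, operations on vectors act component-wise, $x\wedge y=\min(x,y)$,
$x\vee y=\max(x,y)$, $x_+=x\vee0$ and $\bar\alpha=\alpha_1+\dots+\alpha_d$. We write
$f\in\mathcal R_{\rho}$ if $f(\lambda t)/f(t)\to\lambda^\rho$ as $t\to\infty$ for all
$\lambda>0$. We realize $\bs D$ as $\bs Z/\|\bs Z\|$, where the
$Z_i\sim\mathsf{Ga}(\alpha_i,1)$ are independent and $\|\bs Z\|=Z_1+\dots+Z_d$. It is
standard \cite{FKN} that $\|\bs Z\|\sim\mathsf{Ga}(\bar\alpha,1)$ is independent of
$\bs D$ and that $D_i\sim\mathsf{Beta}(\alpha_i,\bar\alpha-\alpha_i)$. With
$c(\alpha,p)=\Gamma(\alpha+p)/\Gamma(\alpha)$, one has, for $p>-\alpha_i$,
\begin{equation}\label{eq:mom}
\e(Z_i^p)=c(\alpha_i,p),\qquad \e(D_i^p)=c(\alpha_i,p)/c(\bar\alpha,p).
\end{equation}

\section{Extremal behavior of the margins}\label{sec:2}

Let $F$ be the distribution function of a positive random variable, with survival
function $\bar F=1-F$ and upper endpoint $r\le\infty$. We write $F\in\M(F_0)$, and
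likewise for the variable, if $F^n(a_ny+b_n)\to F_0(y)$ for all $y$ and some $a_n>0$,
$b_n\in\R$. For the Fr\'echet, Weibull and Gumbel laws $\Phi_\rho$, $\Psi_\rho$ and
$\Lambda$, we use the following classical criteria; see \cite[Chapter 1]{Res} or
\cite[Section 3.3]{EKM}.
\begin{itemize}
\item[(F)] $F\in\M(\Phi_\rho)$ if and only if $\bar F\in\mathcal R_{-\rho}$. In that
case $n\bar F(a_n)\to1$ for some $a_n\to\infty$. Also, by Potter's bound
\cite[Theorem 1.5.6]{BGT}, for each $\beta>\rho$ there is $s_0>0$ such that
$\bar F(u)\le2(s/u)^\beta\bar F(s)$ whenever $s_0\le u\le s$.
\item[(W)] $F\in\M(\Psi_\rho)$ if and only if $r<\infty$ and
$\bar F(r-1/\cdot)\in\mathcal R_{-\rho}$.
\item[(G)] $F\in\M(\Lambda)$ if and only if there is a positive function $a$ such that
$\bar F\{t+ya(t)\}/\bar F(t)\to e^{-y}$ as $t\uparrow r$, for all $y\in\R$. In that
case $a$ can be taken absolutely continuous, with $a'(t)\to0$ and
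\[
\bar F(t)=k(t)\exp\Bigl\{-\int_{t_0}^t\frac{\mathrm du}{a(u)}\Bigr\},\quad t_0<t<r,
\]
where $k(t)$ has a finite positive limit as $t\uparrow r$. Moreover, $a(t)/t\to0$ and
$a\{t+ya(t)\}/a(t)\to1$ for all $y\in\R$.
\end{itemize}

To treat both tails at once, let $\bs Y=S\bs W$ stand for either $\bs X$ or $1/\bs X$,
that is,
\begin{equation}\label{eq:SW}
(S,\bs W)=(R,\bs D)\qquad\text{or}\qquad(S,\bs W)=(1/R,1/\bs D).
\end{equation}
We shall meet two kinds of components. For the first kind, $S$ has the heavier tail,
and Breiman's lemma \cite{Bre} applies. Its short standard proof is recalled in
Appendix~\ref{app:A}.

\begin{lemma}[Breiman]\label{lem:breiman}
Let $S\in\M(\Phi_\rho)$ and $M$ be independent positive random variables, with
$\e(M^\beta)<\infty$ for some $\beta>\rho$. Then $\Pr(SM>s)/\Pr(S>s)\to\e(M^\rho)$ as
$s\to\infty$.
\end{lemma}

For the second kind, an extreme value of $Y_i$ requires an extreme value of the angular
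factor $W_i$.

\begin{definition}\label{def:angle}
The component $Y_i=SW_i$ is \emph{angle-driven} if, for every $w>0$ with
$\Pr(W_i>w)>0$,
\[
\Pr(Sw>s)=o\{\Pr(Y_i>s)\}
\]
as $s$ increases to the upper endpoint of $Y_i$.
\end{definition}

The next two propositions, proved in Appendix~\ref{app:A}, identify such components.
The domains of attraction in them are known; see \cite{HP} and
\cite[Propositions 1 and 2]{BN}.

\begin{proposition}\label{prop:1}
Let $\bs X=R\bs D$ be a Liouville vector and $i\in\{1,\dots,d\}$.
\begin{enumerate}
\item[\rm(a)] If $R\in\M(\Lambda)$, then $X_i$ is angle-driven and $X_i\in\M(\Lambda)$.
\item[\rm(b)] If $R\in\M(\Psi_\rho)$, then $X_i$ is angle-driven and
$X_i\in\M(\Psi_{\rho+\bar\alpha-\alpha_i})$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:2}
Let $\bs X=R\bs D$ be a Liouville vector and $i\in\{1,\dots,d\}$. Suppose that
$1/R\in\M(\Phi_\rho)$ for some $\rho\ge\alpha_i$, or that $\e(R^{-\beta})<\infty$ for
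some $\beta>\alpha_i$. Then $1/X_i$ is angle-driven and $1/X_i\in\M(\Phi_{\alpha_i})$.
\end{proposition}

\section{Extremal behavior of Liouville vectors and copulas}\label{sec:3}

For a random vector $\bs Y$ with distribution function $H$, the notation
$\bs Y\in\M(H_0)$ means that $H^n(\bs a_n\bs y+\bs b_n)\to H_0(\bs y)$ for all
$\bs y\in\R^d$ and some $\bs a_n\in(0,\infty)^d$, $\bs b_n\in\R^d$. The limit is
determined by its margins $F_{01},\dots,F_{0d}$ and its stable tail dependence function
$\ell:[0,\infty)^d\to[0,\infty)$ through
\begin{equation}\label{eq:H0}
H_0(\bs y)=\exp\bigl[-\ell\{-\log F_{01}(y_1),\dots,-\log F_{0d}(y_d)\}\bigr].
\end{equation}
Independence corresponds to $\ell(\bs x)=x_1+\dots+x_d$. The following are Theorems~1
and~2 of \cite{BN}. They are proved together in Appendix~\ref{app:B}.

\begin{theorem}\label{thm:1}
Let $\bs X=R\bs D$ be a Liouville vector with parameters $\bs\alpha$.
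\begin{enumerate}
\item[\rm(a)] If $R\in\M(\Phi_\rho)$, $\rho>0$, then $\bs X\in\M(H_0)$, where every
margin of $H_0$ is $\Phi_\rho$ and
\[
\ell(\bs x)=c(\bar\alpha,\rho)\,
\e\Bigl\{\max_{1\le i\le d}\frac{x_iD_i^\rho}{c(\alpha_i,\rho)}\Bigr\}.
\]
\item[\rm(b)] If $R\in\M(\Lambda)$, then $\bs X\in\M(H_0)$ with
$H_0(\bs y)=\prod_{i=1}^d\Lambda(y_i)$.
\item[\rm(c)] If $R\in\M(\Psi_\rho)$, $\rho>0$, then $\bs X\in\M(H_0)$ with
$H_0(\bs y)=\prod_{i=1}^d\Psi_{\rho+\bar\alpha-\alpha_i}(y_i)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\bs X=R\bs D$ be a Liouville vector with parameters $\bs\alpha$, and put
$\alpha_{\mathrm M}=\max_i\alpha_i$.
\begin{enumerate}
\item[\rm(a)] Suppose that $1/R\in\M(\Phi_\rho)$ with $0<\rho\le\alpha_{\mathrm M}$. Put
$\I_1=\{i:\alpha_i\le\rho\}$, $\I_2=\{i:\alpha_i>\rho\}$ and
$\bar\alpha_2=\sum_{i\in\I_2}\alpha_i$. Then $1/\bs X\in\M(H_0)$, where
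$F_{0i}=\Phi_{\rho\wedge\alpha_i}$ and
\begin{align*}
\ell(\bs x)&=\sum_{i\in\I_1}x_i+c(\bar\alpha,-\rho)\,
\e\Bigl\{\max_{i\in\I_2}\frac{x_iD_i^{-\rho}}{c(\alpha_i,-\rho)}\Bigr\}\\
&=\sum_{i\in\I_1}x_i+c(\bar\alpha_2,-\rho)\,
\e\Bigl\{\max_{i\in\I_2}\frac{x_i\widetilde D_i^{-\rho}}{c(\alpha_i,-\rho)}\Bigr\}.
\end{align*}
Here $(\widetilde D_i,i\in\I_2)$ is Dirichlet with parameters $(\alpha_i,i\in\I_2)$. It
is the constant $1$ if $|\I_2|=1$, and the last term of each line is omitted if
$\I_2=\emptyset$.
\item[\rm(b)] If $\e(R^{-\beta})<\infty$ for some $\beta>\alpha_{\mathrm M}$, then
$1/\bs X\in\M(H_0)$ with $H_0(\bs y)=\prod_{i=1}^d\Phi_{\alpha_i}(y_i)$.
\end{enumerate}
\end{theorem}

The expectation terms are the scaled extremal Dirichlet models of \cite{BN}. As $\bs X$
has continuous margins, convergence of the normalized maxima entails convergence of
their copulas, which gives the following.

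\begin{corollary}
Under the hypotheses of any part of Theorem~\ref{thm:2}, the Liouville copula $C$
satisfies
\[
\lim_{n\to\infty}C^n(\bs u^{1/n})=\exp\{-\ell(-\log u_1,\dots,-\log u_d)\},
\qquad \bs u\in(0,1]^d,
\]
where $\ell$ is the stable tail dependence function of the corresponding $H_0$. The same
holds for the survival copula of $C$, which is the copula of $\bs X$, under the
hypotheses of any part of Theorem~\ref{thm:1}.
\end{corollary}

\section{Discussion}\label{sec:4}

Both theorems have the same explanation. An angle-driven component is asymptotically
independent of every other component, whatever the tail of the latter. The remaining
components are large because $S$ is, and their joint behavior is read off from Breiman's
lemma applied to a maximum. The boundary case $\rho=\alpha_i$ of Theorem~\ref{thm:2}
needs no separate treatment, since all that matters is whether $\e(D_i^{-\rho})$ is
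infinite.

Apart from the final evaluation of $\ell$, the proof of Theorem~\ref{thm:2} uses two
properties of the positive vector $\bs W=1/\bs D$: its pairs are negatively quadrant
dependent, and $\Pr(W_i>v)\sim\kappa_iv^{-\alpha_i}$ with $\kappa_i>0$. The theorem
therefore holds for $\bs W/R$ whenever $\bs W$ has these properties and is independent of
$R$, with $\ell$ given by \eqref{eq:ell} below. The method is of first order only, and
it does not give the rate at which joint exceedances vanish under asymptotic
independence.

\appendix
\numberwithin{equation}{section}

\section{Proofs from Section \ref{sec:2}}\label{app:A}

The techniques in this appendix are known. The bound \eqref{eq:DR} is that of Davis and
Resnick \cite{DR}, and the asymptotic relation \eqref{eq:beta} can be found in
\cite{HP}. In the proof of Proposition~\ref{prop:2}, the first use of Fatou's lemma
follows \cite[Lemma 1]{BN}, and the last step proves directly the easy case of the
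product theorem of \cite{EG} that is needed here.

\begin{proof}[Proof of Lemma~\ref{lem:breiman}]
Let $\bar F$ be the survival function of $S$. The ratio in question is the expectation
of $\bar F(s/M)/\bar F(s)$, which tends to $M^\rho$ and is at most $1$ when $M\le1$.
When $M>1$ and $s\ge s_0$, Potter's bound in (F) with $u=s_0\vee(s/M)$ gives
$\bar F(s/M)\le\bar F(u)/\bar F(s_0)\le2M^\beta\bar F(s)/\bar F(s_0)$. Dominated
convergence applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:1}]
Let $\bar F$ and $r$ be the survival function and upper endpoint of $R$; then $r$ is also
the upper endpoint of $X_i$. Put $\gamma=\bar\alpha-\alpha_i$ and $m=\gamma+1$. Take
$a(t)$ as in (G) in case (a), and $a(t)=r-t$ in case (b). As $t\uparrow r$, we have
$\delta(t)=a(t)/t\to0$ and, for $y>0$,
\[
q_t(y)=\bar F\{t+ya(t)\}/\bar F(t)\to q(y),
\]
where $q(y)=e^{-y}$ in case (a) and $q(y)=(1-y)_+^\rho$ in case (b). For $t$ close to $r$,
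\begin{equation}\label{eq:DR}
q_t(y)\le3(1+y/m)^{-m},\qquad y>0.
\end{equation}
Indeed, $q_t(y)=0$ unless $t+ya(t)<r$. In case (b) this means $y<1$, where the bound
exceeds $1$. In case (a), we eventually have $a'\le1/m$ and $k\le3k(t)$ on $[t,r)$. Then
$a\{t+va(t)\}\le a(t)(1+v/m)$ for $0\le v\le y$, and (G) gives
$q_t(y)\le3\exp\{-\int_0^y(1+v/m)^{-1}\dd v\}$, which is \eqref{eq:DR}.

Now $\Pr(X_i>t)=\e\{\bar F(t+tV)\}$, where $V=1/D_i-1$ has density
$v^{\gamma-1}(1+v)^{-\bar\alpha}/\mathrm B(\alpha_i,\gamma)$ on $(0,\infty)$ and
$\mathrm B$ is the Beta function. Substitute $v=\delta(t)y$. By \eqref{eq:DR} and
dominated convergence,
\begin{equation}\label{eq:beta}
\frac{\mathrm B(\alpha_i,\gamma)\Pr(X_i>t)}{\delta(t)^\gamma\bar F(t)}
=\int_0^\infty\frac{q_t(y)\,y^{\gamma-1}}{\{1+\delta(t)y\}^{\bar\alpha}}\dd y
\;\to\;\int_0^\infty q(y)\,y^{\gamma-1}\dd y\in(0,\infty).
\end{equation}
In case (a), $\delta\{t+ya(t)\}\sim\delta(t)$ for all $y\in\R$, so $X_i$ satisfies
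criterion (G) with the same function $a$. In case (b), $\delta(t)\sim(r-t)/r$, so $X_i$
satisfies criterion (W) with index $\rho+\gamma$. Finally, for $w\in(0,1)$, taking
$y=(1/w-1)/\delta(t)$ in \eqref{eq:DR} gives
$\Pr(Rw>t)=O\{\delta(t)^{\gamma+1}\bar F(t)\}$. This is $o\{\Pr(X_i>t)\}$ by
\eqref{eq:beta}, so $X_i$ is angle-driven.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:2}]
Let $\bar F$ and $\bar G$ be the survival functions of $S=1/R$ and $W_i=1/D_i$, so that
\[
\Pr(Y_i>s)=\e\{\bar F(s/W_i)\}=\e\{\bar G(s/S)\}.
\]
The Beta density shows that $\bar G(v)\sim\kappa v^{-\alpha_i}$ as $v\to\infty$, for some
$\kappa>0$. Fix $w>0$. If $S\in\M(\Phi_\rho)$ with $\rho\ge\alpha_i$, Fatou's lemma gives
\[
\liminf_{s\to\infty}\frac{\Pr(Y_i>s)}{\Pr(Sw>s)}\ge\e\{(W_i/w)^\rho\}=\infty.
\]
If instead $\e(S^\beta)<\infty$ with $\beta>\alpha_i$, then $\Pr(Sw>s)=O(s^{-\beta})$ by
Markov's inequality, while Fatou's lemma gives
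$\liminf s^{\alpha_i}\Pr(Y_i>s)\ge\kappa\,\e(S^{\alpha_i})>0$. Either way, $Y_i$ is
angle-driven.

Next fix $\lambda>1$ and $\varepsilon>0$. As $\bar G\in\mathcal R_{-\alpha_i}$ takes
values in $[0,1]$, there is $w>0$ such that
\[
|\bar G(\lambda v)-\lambda^{-\alpha_i}\bar G(v)|\le\varepsilon\bar G(v)+\mathbf 1(v<w),
\qquad v>0.
\]
Setting $v=s/S$ and taking expectations yields
\[
|\Pr(Y_i>\lambda s)-\lambda^{-\alpha_i}\Pr(Y_i>s)|\le\varepsilon\Pr(Y_i>s)+\Pr(Sw>s).
\]
Divide by $\Pr(Y_i>s)$, let $s\to\infty$ and then $\varepsilon\to0$. The survival function
of $Y_i$ is thus in $\mathcal R_{-\alpha_i}$, and (F) applies.
\end{proof}

\section{Proofs from Section \ref{sec:3}}\label{app:B}

The following lemma contains \eqref{eq:intro} and its upper-tail analogue.

\begin{lemma}\label{lem:key}
For either choice in \eqref{eq:SW}, all $i\ne j$ and all $s,t,w>0$,
\[
\Pr(Y_i>s,\,Y_j>t)\le\Pr(Sw>s)+\Pr(W_i>w)\Pr(Y_j>t).
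\]
\end{lemma}

\begin{proof}
Write $D_j=(1-D_i)B$ with $B=Z_j/\sum_{k\ne i}Z_k$. The ratio $B$ is independent of the
pair $(Z_i,\sum_{k\neq i}Z_k)$, and hence of $D_i$. So for $u,v\in(0,1)$,
\[
\Pr(D_j>v\mid D_i>u)\le\Pr\{(1-u)B>v\}\le\Pr(D_j>v\mid D_i\le u).
\]
The events $\{D_i>u\}$ and $\{D_j>v\}$ are therefore non-positively correlated, and so are
their complements. This is negative quadrant dependence in the sense of \cite{Leh}.
Because $\bs D$ has continuous margins, it gives, for both $\bs W=\bs D$ and
$\bs W=1/\bs D$,
\[
\Pr(W_i>w,\,W_j>z)\le\Pr(W_i>w)\Pr(W_j>z),\qquad z>0.
\]
Conditioning on $S$ and taking $z=t/S$ shows that
$\Pr(W_i>w,\,Y_j>t)\le\Pr(W_i>w)\Pr(Y_j>t)$. It remains to note that $Y_i>s$ implies
$Sw>s$ or $W_i>w$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:1} and~\ref{thm:2}]
Let $\bs Y=S\bs W$ be $\bs X$ for Theorem~\ref{thm:1} and $1/\bs X$ for
Theorem~\ref{thm:2}, and let $F_{0i}$ be the asserted limiting margins. Extend the
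partition $\{1,\dots,d\}=\I_1\cup\I_2$ of Theorem~\ref{thm:2}\,(a) to the other parts, by
taking $\I_1=\emptyset$ in Theorem~\ref{thm:1}\,(a) and $\I_2=\emptyset$ in the remaining
three.

For $i\in\I_1$, Propositions~\ref{prop:1} and~\ref{prop:2} show that $Y_i$ is angle-driven
and belongs to $\M(F_{0i})$; let $a_{ni},b_{ni}$ be its normalizing constants. For
$i\in\I_2$, we have $S\in\M(\Phi_\rho)$ and $F_{0i}=\Phi_\rho$, and by \eqref{eq:mom},
$W_i$ has a finite moment of some order larger than $\rho$. For these $i$, put
$\mu_i=\e(W_i^\rho)$, $a_{ni}=\mu_i^{1/\rho}a_n$ and $b_{ni}=0$, where $n\Pr(S>a_n)\to1$.

Fix $\bs y$ such that $x_i=-\log F_{0i}(y_i)$ is finite for all $i$, and set
\[
t_{ni}=a_{ni}y_i+b_{ni},\qquad A_{ni}=\{Y_i>t_{ni}\}.
\]
For non-empty $J\subseteq\I_2$, the union of the $A_{ni}$, $i\in J$, is the event
$\{SM>a_n\}$ with $M=\max_{i\in J}\{(x_i/\mu_i)^{1/\rho}W_i\}$. By
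Lemma~\ref{lem:breiman},
\begin{equation}\label{eq:block}
n\Pr\Bigl(\bigcup_{i\in J}A_{ni}\Bigr)\to\e\Bigl(\max_{i\in J}\frac{x_iW_i^\rho}{\mu_i}\Bigr).
\end{equation}
In particular, $n\Pr(A_{ni})\to x_i$ for $i\in\I_2$. The same holds for $i\in\I_1$ by the
choice of constants. All the $t_{ni}$ are therefore eventually positive.

We claim that $n\Pr(A_{ni}\cap A_{nj})\to0$ whenever $i\in\I_1$ and $j\ne i$. This is
clear if $x_i=0$. Otherwise $\Pr(A_{ni})\sim x_i/n$, so $t_{ni}$ tends to the upper
endpoint of $Y_i$ from below. As $Y_i$ is angle-driven, $n\Pr(Sw>t_{ni})\to0$ for every
$w>0$ with $\Pr(W_i>w)>0$, and Lemma~\ref{lem:key} gives
\[
\limsup_{n\to\infty}\,n\Pr(A_{ni}\cap A_{nj})\le x_j\Pr(W_i>w).
\]
The claim follows on letting $w$ increase to the upper endpoint of the continuous variable
$W_i$.

By Bonferroni's inequalities and the claim,
\[
0\le\sum_{i\in\I_1}\Pr(A_{ni})+\Pr\Bigl(\bigcup_{i\in\I_2}A_{ni}\Bigr)
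-\Pr\Bigl(\bigcup_{i=1}^dA_{ni}\Bigr)
\le\sum_{i\in\I_1}\sum_{j\ne i}\Pr(A_{ni}\cap A_{nj})=o(1/n).
\]
Together with \eqref{eq:block}, this shows that the distribution function $H$ of $\bs Y$
satisfies
\begin{equation}\label{eq:ell}
n\{1-H(\bs a_n\bs y+\bs b_n)\}\to\ell(\bs x)
=\sum_{i\in\I_1}x_i+\e\Bigl(\max_{i\in\I_2}\frac{x_iW_i^\rho}{\mu_i}\Bigr),
\end{equation}
an empty maximum being $0$. Hence $H^n(\bs a_n\bs y+\bs b_n)\to e^{-\ell(\bs x)}$. If
instead $F_{0i}(y_i)=0$ for some $i$, the convergence of the $i$th margin forces
$H^n(\bs a_n\bs y+\bs b_n)\to0$. Thus $\bs Y\in\M(H_0)$, with $H_0$ given by \eqref{eq:H0}
and \eqref{eq:ell}.

When $\I_2=\emptyset$, $H_0$ is the product of its margins. Otherwise, inserting the
value of $\mu_i$ from \eqref{eq:mom} gives the formula of Theorem~\ref{thm:1}\,(a) and the
first formula of Theorem~\ref{thm:2}\,(a). For the second formula, we pass to Gamma
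variables as in \cite[Section 6.1]{BN}. Put $T=\sum_{i\in\I_2}Z_i$ and
$\widetilde D_i=Z_i/T$ for $i\in\I_2$, so that $Z_i=\|\bs Z\|D_i=T\widetilde D_i$. In each
factorization the Gamma sum is independent of the Dirichlet vector, and the moments of
order $-\rho$ of the two sums are $c(\bar\alpha,-\rho)$ and $c(\bar\alpha_2,-\rho)$. The
last terms of the two formulas thus both equal
$\e\{\max_{i\in\I_2}x_iZ_i^{-\rho}/c(\alpha_i,-\rho)\}$.
\end{proof}

\end{document}
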